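\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\opJ}{\mathcal{J}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[A short proof of higher order error bounds for RBF interpolation]{A short proof of the error bounds for radial basis function interpolation in higher order Sobolev norms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For a radial basis function whose native space is $H^\tau(\R^d)$, Schaback's doubling trick
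improves the rate of interpolation of potentials of $L_2$ densities.
Hangelbroek and Rieger extended the improved rate to Sobolev norms of order $\sigma>\tau$,
by comparing the interpolant with an auxiliary approximation scheme.

We give a short proof which estimates the interpolation error directly.
It rests on the fact that modulating disjointly supported bump functions does not change the modulus of their sum.
The proof needs no hypothesis on the pointwise structure of the kernel,
covers the whole range $\tau\le\sigma<2\tau-d/2$, and applies to conditionally positive definite kernels as well.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}
Interpolation by translates of a radial basis function (RBF) $\phi$ is an orthogonal projection in the native space $\N(\phi)$,
so its error is most easily measured in that space or in weaker ones.
Stronger norms are needed when the interpolant is differentiated many times, as in mesh-free methods for differential equations.
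Hangelbroek and Rieger \cite{HR} obtained error bounds in such norms.
The purpose of this article is to give a simpler proof of their result.

\subsection{Doubling above the native space}
Let $\N(\phi)=H^\tau(\R^d)$ with $\tau>d/2$, and let $\Omega\subset\R^d$ be a compact set with an interior cone condition.
Let $I_\Xi$ denote interpolation on a sufficiently dense finite set $\Xi\subset\Omega$, with fill distance $h$ and separation radius $q$.
For $f=\phi*\nu$, with $\nu\in L_2(\R^d)$ supported in $\Omega$, the doubling trick of Schaback \cite{Schaback} leads to
\begin{equation}\label{low}
\|f-I_\Xi f\|_{W_2^\sigma(\Omega)}\le Ch^{2\tau-\sigma}\|\nu\|_{L_2(\R^d)}
\end{equation}
for $0\le\sigma\le\tau$. Abstract versions of this argument are developed in \cite{KSW,SK}.
The main result of \cite{HR}, Theorem 5.1 there, is the estimate
\begin{equation}\label{high}
\|f-I_\Xi f\|_{H^\sigma(\R^d)}\le Ch^{\tau}q^{\tau-\sigma}\|\nu\|_{L_2(\R^d)},
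\end{equation}
which is proved for $\sigma>\tau$ with $\lceil\sigma\rceil<2\tau-d/2$.
The proof requires that $\phi$ be a smooth perturbation of $|x|^{2\tau-d}$ or $|x|^{2\tau-d}\log|x|$ near the origin,
and satisfy pointwise derivative bounds elsewhere \cite[Assumption 2]{HR}.

In \cite{HR} the error is split as $(f-T_\Xi f)+(T_\Xi f-I_\Xi f)$, where $T_\Xi$ is an approximation scheme of DeVore and Ron \cite{DR}.
The first term is handled by constructing a measurable local polynomial reproduction and estimating an error kernel near to and far from the diagonal.
The second is handled by a Bernstein inequality, which comes from a lower eigenvalue bound and a band-limiting lemma of Narcowich, Ward and Wendland \cite{NWW06}.
The recent extension to manifolds by Hangelbroek, Rieger and Wright \cite{HRW} keeps this two-part plan.
It analyzes the scheme, for Mat\'ern kernels and surface splines, by comparing the density with a discrete measure in Besov norms of negative order.

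The splitting is needed because a Bernstein inequality applies only to combinations of translates of $\phi$.
We prove instead an inequality that applies to the error itself.
Write $f-I_\Xi f=\phi*\mu$, where $\mu=\nu-\sum_\xi a_\xi\delta_\xi$, and divide frequency space into cubes of side $1/q$.
One bump function shows that the $L_2$ norm of $\widehat\mu$ on \emph{every} cube is controlled by the native space error and the norm of $\nu$.
Summing over the cubes gives
\begin{equation}\label{idea}
\|f-I_\Xi f\|_{H^\sigma}\le Cq^{\tau-\sigma}\bigl(\|f-I_\Xi f\|_{H^\tau}+q^\tau\|\nu\|_{L_2}\bigr),
\end{equation}
and Schaback's argument then gives (\ref{high}).
No approximation scheme, pointwise kernel estimate, eigenvalue bound or band-limiting lemma is used.
As a result, the structural assumption on $\phi$ can be dropped, and $\lceil\sigma\rceil$ can be replaced by $\sigma$.

The estimate on cubes is a variant of Ingham's inequality for exponential sums \cite{Ingham}.
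Wenzel and Iske \cite{WI} combine an Ingham inequality with the band-limiting lemma of \cite{NWW06} to compare kernel matrices of different smoothness,
and Wenzel \cite{Wenzel} deduces Bernstein inequalities from this comparison.
Like \cite[Theorem 3.1]{HR}, the comparison corresponds to the case $\nu=0$ of Theorem \ref{Bernstein} below.
The idea of isolating the coefficients $a_\xi$ by convolution at the scale $q$ appears in \cite{MNPW,Ward},
and bumps supported in $B(\xi,q)$ are used in \cite{HNRW}.
Our contribution is to carry $\nu$ through an elementary estimate of this kind, which makes the Jackson half of the earlier proofs unnecessary.

\subsection{Outline}
Section \ref{S:background} fixes notation, and section \ref{S:Bernstein} proves the inequality behind (\ref{idea}).

Section \ref{S:PD} proves (\ref{low}) and (\ref{high}).
The wording of \cite[Theorem 5.1]{HR} also admits $0<\sigma<\tau$ in (\ref{high}), although its proof refers those orders to earlier doubling results.
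We show in section \ref{SS:low} that (\ref{high}) is false for such $\sigma$, so this part of the statement has to be read as (\ref{low}).

Section \ref{S:CPD} treats conditionally positive definite kernels, recovering \cite[Theorem 6.1]{HR}.

Like \cite{HR}, we use the standard estimate for functions with scattered zeros.
A short proof of it is included in Appendix \ref{appendix}.

\section{Notation and Background}\label{S:background}
Constants $C$ may depend on $d$, $\phi$, $\Omega$ and the smoothness exponents, but never on the point set or the target function.
We write $A\sim B$ if $A\le CB$ and $B\le CA$, and $\|\cdot\|_2$ for the norm of $L_2(\R^d)$.
Kernels and target functions are real valued.

For a finite set $\Xi\subset\Omega$, put
$$h:=\max_{x\in\Omega}\dist(x,\Xi),\qquad q:=\tfrac12\min\{|\xi-\zeta| : \xi,\zeta\in\Xi,\ \xi\ne\zeta\}.$$
The open balls $B(\xi,q)$, $\xi\in\Xi$, are pairwise disjoint.
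We call $\Xi$ \emph{sufficiently dense} if $h$ is below a positive threshold with the same dependence as $C$.

A compact set $\Omega$ satisfies an \emph{interior cone condition} if there are $r>0$ and a cone
$\Gamma=\{y : |y|\le1,\ y_1\ge|y|\cos\vartheta\}$, with $0<\vartheta<\pi/2$, such that each $x\in\Omega$ has an orthogonal matrix $R_x$
with $x+rR_x\Gamma\subset\Omega$. In that case
\begin{equation}\label{qh}
q\le h\quad\text{whenever } h<r/2.
\end{equation}
Indeed, the closed balls of radius $h$ about the points of $\Xi$ cover a segment of length $r$.
No single ball covers it, so two of them meet.

We use the Fourier transform $\widehat g(\omega)=\int_{\R^d}g(x)e^{-2\pi i x\cdot\omega}\dif x$.
This differs from the normalization in \cite{HR}, which affects only constants.

\smallskip
\paragraph{\bf Sobolev spaces}
Let $\br{\omega}:=(1+|\omega|^2)^{1/2}$, and let $\opJ_s$ be the Fourier multiplier with symbol $\br{\omega}^s$.
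The norm of $H^s=H^s(\R^d)$ is $\|\opJ_sg\|_2$.
On a set $U$, for an integer $k\ge0$ and $0<\theta<1$, we use the rotation invariant seminorms
$$
|g|_{W_2^k(U)}^2=\int_U|\nabla^kg|^2\dif x,\qquad
|g|_{W_2^{k+\theta}(U)}^2=\int_U\int_U\frac{|\nabla^kg(x)-\nabla^kg(y)|^2}{|x-y|^{d+2\theta}}\dif x\dif y.
$$
The norm of $W_2^s(U)$ is the sum of the seminorm of order $s$ and those of lower integer order.
On $\R^d$ it is equivalent to the norm of $H^s$.

The following is a form of the zeros estimate of Narcowich, Ward and Wendland \cite{NWW05}. It is proved in Appendix \ref{appendix}.

\begin{lemma}\label{zeros}
Let $\Omega$ be compact and satisfy an interior cone condition, and let $\tau>d/2$ and $0\le\sigma\le\tau$.
If $g\in W_{2,\mathrm{loc}}^\tau(\R^d)$ vanishes on a sufficiently dense set $\Xi\subset\Omega$, then
$$\|g\|_{W_2^\sigma(\Omega)}\le Ch^{\tau-\sigma}|g|_{W_2^\tau(\R^d)}.$$
\end{lemma}

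\paragraph{\bf Kernels and native spaces}
Let $\Pol_{m-1}$ be the polynomials of degree less than $m$, and let $\Sch_j$ be the Schwartz functions that are $\mathcal O(|\omega|^j)$ at the origin.
A continuous function $g$ of polynomial growth has \emph{generalized Fourier transform} $\widehat g\in L_{2,\mathrm{loc}}(\R^d\setminus\{0\})$ of order $j/2$ if
$\int g\,\widehat\gamma=\int\widehat g\,\gamma$ for all $\gamma\in\Sch_j$. For $j=0$ this is the usual transform.

We keep the standing hypotheses of \cite{HR}, except that $\phi$ need only be even rather than radial.
Thus $\phi$ is continuous, of polynomial growth, and conditionally positive definite of some order $m\ge0$,
and it has a generalized Fourier transform of order $m$ which is continuous on $\R^d\setminus\{0\}$.
The case $m=0$ is the positive definite one.
By \cite[Theorem 10.21]{Wend}, the native space $\N(\phi)$ consists of the continuous functions $g$ of polynomial growth
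which have a generalized Fourier transform of order $m/2$ and for which the seminorm
\begin{equation}\label{native}
|g|_{\N(\phi)}=\Bigl(\int_{\R^d}|\widehat g(\omega)|^2/\widehat\phi(\omega)\dif\omega\Bigr)^{1/2}
\end{equation}
is finite. For sufficiently dense $\Xi$, the interpolant $I_\Xi f$ is the unique function
$\sum_{\xi\in\Xi}a_\xi\phi(\cdot-\xi)+p$ which agrees with $f$ on $\Xi$, where $p\in\Pol_{m-1}$ and $\sum_\xi a_\xi\delta_\xi$ annihilates $\Pol_{m-1}$.

\section{A Bernstein inequality with remainder}\label{S:Bernstein}
The only property of the kernel needed here is the following, which is \cite[Assumption 1]{HR}.

\begin{assumption}\label{A}
There are $\tau>d/2$, $r_0\ge1$ and $C_1,C_2>0$ such that
$$
\widehat\phi(\omega)\ge C_1\br{\omega}^{-2\tau}\quad\text{for }\omega\ne0,
\qquad
\widehat\phi(\omega)\le C_2|\omega|^{-2\tau}\quad\text{for }|\omega|\ge r_0.
$$
\end{assumption}

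Throughout this section, $\Xi\subset\R^d$ is any finite set with $q\le1/(2r_0)$, and
$$\mu=\nu-\lambda,\qquad \nu\in L_2(\R^d),\qquad \lambda=\sum_{\xi\in\Xi}a_\xi\delta_\xi,$$
with arbitrary coefficients $a_\xi$. We measure $\mu$ by
$$E_s(\mu):=\Bigl(\int_{\R^d}\br{\omega}^{2s}\,\widehat\phi(\omega)\,|\widehat\mu(\omega)|^2\dif\omega\Bigr)^{1/2}.$$
Let $Q=[-\frac12,\frac12]^d$, and tile $\R^d$ by the cubes $Q_k:=q^{-1}(k+Q)$, $k\in\Z^d$.

\begin{lemma}\label{cubes}
Under Assumption \ref{A}, for every $k\in\Z^d$,
$$\|\widehat\mu\|_{L_2(Q_k)}\le Cq^{-\tau}E_0(\mu)+4\|\nu\|_2,$$
with $C$ independent of $k$.
\end{lemma}

\begin{proof}
Fix a smooth $\eta\ge0$ with integral $2$, supported in $B(0,1/(3\sqrt d))$.
For $x$ in this ball and $\omega\in Q$ we have $\cos(2\pi x\cdot\omega)\ge\frac12$, so $|\widehat\eta|\ge1$ on $Q$. Put
$$\eta_k(x):=q^{-d}e^{2\pi ik\cdot x/q}\,\eta(x/q),\qquad\text{so that}\qquad\widehat{\eta_k}(\omega)=\widehat\eta(q\omega-k).$$
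The terms of $\lambda*\eta_k=\sum_\xi a_\xi\eta_k(\cdot-\xi)$ have disjoint supports, and $|\eta_k|=\eta_0$. Hence
$$|\lambda*\eta_k|=|\lambda*\eta_0|\quad\text{pointwise}.$$
Moreover, $|\widehat{\eta_k}|\ge1$ on $Q_k$, and $\|\nu*\eta_k\|_2\le2\|\nu\|_2$ by Young's inequality.
Plancherel's theorem and the triangle inequality now give
$$
\|\widehat\mu\|_{L_2(Q_k)}\le\|\mu*\eta_k\|_2\le\|\lambda*\eta_0\|_2+2\|\nu\|_2\le\|\mu*\eta_0\|_2+4\|\nu\|_2.
$$
Finally, since $\widehat\eta$ is a Schwartz function and $q\le1$,
$$|\widehat{\eta_0}(\omega)|\le C\br{q\omega}^{-\tau}\le Cq^{-\tau}\br{\omega}^{-\tau}\le Cq^{-\tau}\widehat\phi(\omega)^{1/2},$$
and therefore $\|\mu*\eta_0\|_2\le Cq^{-\tau}E_0(\mu)$.
\end{proof}

\begin{theorem}\label{Bernstein}
Under Assumption \ref{A}, for $0\le s<\tau-d/2$,
$$E_s(\mu)\le Cq^{-s}\bigl(E_0(\mu)+q^\tau\|\nu\|_2\bigr).$$
\end{theorem}

\begin{proof}
On $Q_0$ we have $\br{\omega}\le C/q$.
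On $Q_k$ with $k\ne0$ we have $|\omega|\ge|k|/(2q)\ge r_0$, and so
$\br{\omega}^{2s}\widehat\phi(\omega)\le C(q/|k|)^{2\tau-2s}$.
Summing over the cubes and using Lemma \ref{cubes},
$$
E_s(\mu)^2\le Cq^{-2s}E_0(\mu)^2+Cq^{-2s}\bigl(E_0(\mu)+q^\tau\|\nu\|_2\bigr)^2\sum_{k\ne0}|k|^{2s-2\tau}.
$$
The series converges because $2\tau-2s>d$.
\end{proof}

\section{Interpolation in the positive definite case}\label{S:PD}
Suppose that $m=0$ and that $\N(\phi)=H^\tau$ with equivalent norms.
Taking $\widehat g$ in (\ref{native}) to be the indicator function of a bounded measurable set $A=-A$ gives
$\int_A1/\widehat\phi\sim\int_A\br{\omega}^{2\tau}$. Both integrands are even, so
\begin{equation}\label{symbol}
\widehat\phi(\omega)\sim\br{\omega}^{-2\tau}.
\end{equation}
In particular, Assumption \ref{A} holds with $r_0=1$.

\subsection{Main result}
\begin{theorem}\label{main}
Let $\phi$ be positive definite, with native space equivalent to $H^\tau(\R^d)$, $\tau>d/2$.
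Let $\Omega\subset\R^d$ be compact and satisfy an interior cone condition.
If $f=\phi*\nu$, where $\nu\in L_2(\R^d)$ is supported in $\Omega$, and if $\Xi\subset\Omega$ is sufficiently dense, then
\begin{align*}
\|f-I_\Xi f\|_{H^\sigma(\R^d)}&\le Ch^\tau q^{\tau-\sigma}\|\nu\|_2&&\text{for }\tau\le\sigma<2\tau-d/2,\\
\|f-I_\Xi f\|_{W_2^\sigma(\Omega)}&\le Ch^{2\tau-\sigma}\|\nu\|_2&&\text{for }0\le\sigma\le\tau.
\end{align*}
\end{theorem}

\begin{proof}
Write $I_\Xi f=\sum_\xi a_\xi\phi(\cdot-\xi)$ and $\mu=\nu-\sum_\xi a_\xi\delta_\xi$, a finite real measure.
The error is $u:=f-I_\Xi f=\phi*\mu$.
By (\ref{symbol}), $\widehat u=\widehat\phi\,\widehat\mu$ is integrable, $E_0(\mu)$ is finite, and $\|u\|_{H^{\tau+s}}\sim E_s(\mu)$.

We first run Schaback's argument. Since $u$ vanishes on $\Xi$, Fourier inversion and Lemma \ref{zeros} give
$$
E_0(\mu)^2=\int_{\R^d}\widehat u\,\overline{\widehat\mu}\dif\omega=\int u\dif\mu=\int_\Omega u\,\nu\dif x
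\le\|u\|_{L_2(\Omega)}\|\nu\|_2\le Ch^\tau E_0(\mu)\|\nu\|_2.
$$
Thus $E_0(\mu)\le Ch^\tau\|\nu\|_2$.
For $\tau\le\sigma<2\tau-d/2$, Theorem \ref{Bernstein} and (\ref{qh}) yield
$$
\|u\|_{H^\sigma}\le CE_{\sigma-\tau}(\mu)\le Cq^{\tau-\sigma}(h^\tau+q^\tau)\|\nu\|_2\le Ch^\tau q^{\tau-\sigma}\|\nu\|_2.
$$
For $0\le\sigma\le\tau$, Lemma \ref{zeros} yields $\|u\|_{W_2^\sigma(\Omega)}\le Ch^{\tau-\sigma}E_0(\mu)\le Ch^{2\tau-\sigma}\|\nu\|_2$.
\end{proof}

The upper limit on $\sigma$ cannot be raised.
No nonzero finite combination of point masses lies in $H^{-d/2}$, so the error belongs to $H^{2\tau-d/2}$ only if $I_\Xi f=0$.

\begin{example}
Wendland's compactly supported function of minimal degree and smoothness $C^{2k}$, $k\ge1$, has native space $H^{k+(d+1)/2}$ \cite[Theorem 10.35]{Wend}.
For $d\ge3$ these kernels are excluded by the structural assumption of \cite{HR}.
Theorem \ref{main} covers them in every dimension, for all orders $\sigma<2k+1+d/2$.
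\end{example}

\begin{remark}
Let $g\in H^\beta$ with $d/2<\beta\le\tau$.
Since $g-I_\Xi g$ vanishes on $\Xi$, and $\int\phi(\cdot-\xi)\dif\mu=u(\xi)=0$ for $\xi\in\Xi$, we have
$$\int_\Omega(g-I_\Xi g)\,\nu\dif x=\int(g-I_\Xi g)\dif\mu=\int g\dif\mu.$$
Also $\|\mu\|_{H^{-\beta}}\sim\|u\|_{H^{2\tau-\beta}}$. Hence (\ref{high}), with $\sigma=2\tau-\beta$, is equivalent by duality to
$$\|g-I_\Xi g\|_{L_2(\Omega)}\le Ch^\beta(h/q)^{\tau-\beta}\|g\|_{H^\beta}.$$
This is the $L_2$ estimate for targets outside the native space, obtained in \cite[Theorem 4.2]{NWW06} by means of band-limited interpolation.
The argument above therefore gives a short proof of that estimate too.
\end{remark}

\subsection{A note on orders below $\tau$}\label{SS:low}
For $\sigma<\tau$, the estimates (\ref{low}) and (\ref{high}) differ in the factor $q^{\tau-\sigma}$ and in the domain of the norm.
The next two examples show that both differences are necessary.

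\begin{example}
Let $\phi$ and $\Omega$ be as in Theorem \ref{main}, and let $0<\sigma<\tau$.
Fix a sufficiently dense set of $N$ points in $\Omega$, and a subspace $W\subset L_2(\Omega)$ of dimension $N+2$.
Form $\Xi$ by adding a point of $\Omega$ close to one of the $N$ points. This makes $q$ as small as we like without increasing $h$.
By counting dimensions, there is $\nu\in W$ with $\|\nu\|_2=1$ such that $f=\phi*\nu$ vanishes on $\Xi$, and then $I_\Xi f=0$.
Convolution with $\phi$ is injective on the finite dimensional space $W$, so $\|f\|_{H^\sigma}$ has a positive lower bound independent of the added point.
The right side of (\ref{high}) tends to zero with $q$, so (\ref{high}) fails.
\end{example}

\begin{example}
Even for equally spaced points, $\Omega$ cannot in general be replaced by $\R^d$ in (\ref{low}).
Take $d=1$, $\tau=2$, the Mat\'ern kernel $\phi(x)=(1+|x|)e^{-|x|}$, $\Omega=[0,1]$ and $\Xi=\{0,\frac1n,\dots,1\}$.
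Fix a smooth $\chi$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, and let $f(x)=xe^x\chi(nx)$.
Then $f=\phi*\nu$, where $\nu=\frac14(1-D^2)^2f$ is supported in $[0,\frac1n]$ and bounded by $Cn^3$.
Hence $h^{4-\sigma}\|\nu\|_2\le Cn^{\sigma-3/2}$, which tends to zero for $\sigma<3/2$.
But $f$ vanishes on $\Xi$, so $\|f-I_\Xi f\|_{H^\sigma(\R)}\ge\|xe^x\|_{L_2(-\infty,0)}=\frac12$.
\end{example}

\section{Interpolation in the conditionally positive definite case}\label{S:CPD}
Theorem \ref{Bernstein} uses no upper bound on $\widehat\phi$ near the origin, so it applies unchanged when $m>0$.
As in \cite{HR}, the result is stated in terms of the ratio
$$\EE(f):=\frac{\|f-I_\Xi f\|_{L_2(\Omega)}}{|f-I_\Xi f|_{\N(\phi)}},$$
which we take to be $0$ if $f=I_\Xi f$.

\begin{theorem}\label{mainCPD}
Let $\phi$ be conditionally positive definite of order $m$ and satisfy Assumption \ref{A}.
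Let $\Omega$ be compact and satisfy an interior cone condition.
Let $f=\phi*\nu+p$, where $p\in\Pol_{m-1}$, and $\nu\in L_2(\R^d)$ is supported in $\Omega$ and annihilates $\Pol_{m-1}$.
If $\Xi\subset\Omega$ is sufficiently dense and $\tau\le\sigma<2\tau-d/2$, then
$$|\opJ_{\sigma-\tau}(f-I_\Xi f)|_{\N(\phi)}\le Cq^{\tau-\sigma}\bigl(q^\tau+\EE(f)\bigr)\|\nu\|_2.$$
\end{theorem}

By (\ref{qh}), this implies the bound of \cite[Theorem 6.1]{HR}, which has $h^\tau$ in place of $q^\tau$.

\begin{proof}
The error is $u=\phi*\mu+\tilde p$, where $\tilde p\in\Pol_{m-1}$ and the compactly supported measure $\mu=\nu-\sum_\xi a_\xi\delta_\xi$ annihilates $\Pol_{m-1}$.
So $\widehat\mu$ is smooth, has bounded derivatives, and is $\mathcal O(|\omega|^m)$ at the origin.
If $\gamma\in\Sch_m$, then $\int\tilde p\,\widehat\gamma=0$, and $\widehat\mu\gamma\in\Sch_{2m}$ has Fourier transform $\int\widehat\gamma(\cdot+y)\dif\mu(y)$.
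The definition of $\widehat\phi$ therefore gives
\begin{equation}\label{gft}
\int_{\R^d}u\,\widehat\gamma\dif x=\int_{\R^d}\widehat\phi\,\widehat\mu\,\gamma\dif\omega\qquad\text{for all }\gamma\in\Sch_m.
\end{equation}

Choose $\gamma(\omega)=\overline{\widehat\mu(\omega)}\,e^{-\varepsilon|\omega|^2}$, so that $\widehat\gamma$ is a Gaussian mollification of $\mu$, and let $\varepsilon\to0$.
The left side of (\ref{gft}) tends to $\int u\dif\mu$, since $u$ is continuous and of polynomial growth.
The right side increases to $E_0(\mu)^2$. As $u$ vanishes on $\Xi$,
\begin{equation}\label{doubling}
E_0(\mu)^2=\int_\Omega u\,\nu\dif x\le\|u\|_{L_2(\Omega)}\|\nu\|_2.
\end{equation}

Now let $0\le s<\tau-d/2$.
Because $2\tau-s>d$, the distributional Fourier transform of $\opJ_su$ is a compactly supported distribution plus an integrable function.
Thus $\opJ_su$ is continuous and of polynomial growth.
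By (\ref{gft}) with $\br{\omega}^s\gamma$ in place of $\gamma$, its generalized Fourier transform of order $m/2$ is $\br{\omega}^s\widehat\phi\,\widehat\mu$.
Hence $|\opJ_su|_{\N(\phi)}=E_s(\mu)$, by (\ref{native}).
With $s=0$, this turns (\ref{doubling}) into $E_0(\mu)\le\EE(f)\|\nu\|_2$.
With $s=\sigma-\tau$, Theorem \ref{Bernstein} then gives the result.
\end{proof}

\begin{example}
Let $\phi$ be the surface spline with $\widehat\phi(\omega)=|\omega|^{-2m}$, $m>d/2$, regarded as conditionally positive definite of order $m$.
Then $\tau=m$, and the native seminorm is a multiple of $|\cdot|_{W_2^m(\R^d)}$ \cite[Theorem 10.43]{Wend}.
Lemma \ref{zeros} gives $\EE(f)\le Ch^m$, so the bound in Theorem \ref{mainCPD} becomes $Ch^mq^{m-\sigma}\|\nu\|_2$ for $m\le\sigma<2m-d/2$.
\end{example}

\appendix
\section{The zeros estimate}\label{appendix}
The proof is the usual compactness and scaling argument of Bramble--Hilbert type.
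It uses only the Sobolev and Rellich embedding theorems on a ball.

\begin{proof}[Proof of Lemma \ref{zeros}]
Let $B=B(0,2)$, and let $\Gamma\subset B$ be the cone from section \ref{S:background}. For $v\in W_2^\tau(B)$,
\begin{equation}\label{poincare}
\|v\|_{W_2^\tau(B)}\le C\bigl(|v|_{W_2^\tau(B)}+\max_\Gamma|v|\bigr).
\end{equation}
Otherwise there would be a sequence of functions of norm one for which both terms on the right tend to zero.
By Rellich's theorem a subsequence converges in $W_2^{\lceil\tau\rceil-1}(B)$, and hence in $W_2^\tau(B)$.
Its limit is a polynomial of norm one which vanishes on $\Gamma$, and this is impossible.

Fix $0<\alpha<\min(1,\tau-d/2)$, so that $W_2^\tau(B)$ embeds in the H\"older space $C^{\alpha}(\overline B)$.
If every point of $\Gamma$ is within distance $\varepsilon$ of a zero of $v$, then $\max_\Gamma|v|\le C\varepsilon^\alpha\|v\|_{W_2^\tau(B)}$.
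Fix $\varepsilon\in(0,1)$ so small that this term can be absorbed into the left side of (\ref{poincare}).
Every such $v$ then satisfies $\|v\|_{W_2^\tau(B)}\le C|v|_{W_2^\tau(B)}$.

Put $\delta=h/\varepsilon$, and assume $\delta\le\min(1,r)$.
For $x\in\Omega$ we have $x+\delta R_x\Gamma\subset\Omega$, so the last inequality applies to $v(y)=g(x+\delta R_xy)$.
Rescaling gives, for each $0\le t\le\tau$,
$$|g|_{W_2^t(B(x,2\delta))}\le C\delta^{\tau-t}|g|_{W_2^\tau(B(x,2\delta))}.$$
Let $\{x_j\}$ be a maximal subset of $\Omega$ with mutual distances at least $\delta$.
The balls $B(x_j,\delta)$ cover $\Omega$, and the overlap of the balls $B_j=B(x_j,2\delta)$ is bounded in terms of $d$. Hence
$$\sum_j|g|_{W_2^t(B_j)}^2\le C\delta^{2(\tau-t)}|g|_{W_2^\tau(\R^d)}^2.$$
For integer $t$, the left side is at least $|g|_{W_2^t(\Omega)}^2$.
For $t=k+\theta$ with $0<\theta<1$, it bounds the part of the double integral over $\Omega\times\Omega$ where $|x-y|<\delta$.
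The remaining part is at most $C\delta^{-2\theta}|g|_{W_2^k(\Omega)}^2$, which is covered by the integer case.
In both cases $|g|_{W_2^t(\Omega)}\le C\delta^{\tau-t}|g|_{W_2^\tau(\R^d)}$.
Adding these bounds for $t=\sigma$ and the integers $0\le t<\sigma$ proves the lemma.
\end{proof}

\end{document}
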